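\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\tilde{\mathbb E}}
\newcommand{\bP}{\mathbb P}
\newcommand{\Pt}{\tilde{\mathbb P}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bC}{\mathbf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\Delta}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\ep}{\varepsilon}
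\newcommand{\Err}{\mathrm{Err}}

\begin{document}

\title[Sharp rates for Wiener chaos filtering]
{Nonlinear Filtering in Correlated Noise:
Sharp Error Bounds for the Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zakai equation with correlated noise and possibly degenerate diffusion is
approximated by the Hermite--Galerkin method and a step-by-step Wiener chaos
expansion. The error is bounded by a sum of three terms, one for each
truncation, with a constant that does not depend on the discretization. The
exponential growth of the known bound with the size of the Galerkin system is
thereby removed, together with the loss of derivatives in space. For commuting
noise operators, faster rates in the number of temporal modes are obtained.
Matching lower bounds are proved, and the Legendre basis in time is shown to
be optimal in order among all fixed linear measurements of the observations.
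\end{abstract}
\maketitle

{\bf Short title:} Sharp rates for Wiener chaos filtering.

\section{Introduction}

Let $u=u(t,x)$, $0\le t\le T$, $x\in\R^d$, be a square integrable solution of a
linear stochastic parabolic equation driven by a Wiener process. Given
orthonormal functions $e_k$ of $x$ and orthonormal polynomials $\xi_\alpha$ of
the Wiener process, one can look for an approximation
\begin{equation}\label{sep}
u(t,x)\approx\sum_{k=1}^K\sum_{\alpha}\varphi_{\alpha,k}(t)\,\xi_\alpha\,e_k(x)
\end{equation}
with non-random coefficients. In practice the $\xi_\alpha$ have degree at most
$N$ and depend on the first $n$ Fourier coefficients of the white noise, and
the expansion is restarted after every time step of length $\D$. This paper
determines how the error depends on $K$, $N$, $n$, and $\D$ when all four vary
together.

The question comes from nonlinear filtering. The conditional distribution of a
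diffusion process, given its noisy observations $Y$, is obtained by
normalizing the solution of the Zakai equation
$$
dp=\cL^*p\,dt+\sum_{l=1}^r\cM_l^*p\,dY_l(t);
$$
see \cite{Roz}. With \eqref{sep}, all differential equations can be solved
before the observations arrive. If the state is correlated with the
observation noise, then the $\cM_l$ are differential operators of first order,
and their unboundedness is the main obstacle to an error analysis.

Chaos approximations of the filter were studied by Budhiraja and Kallianpur
\cite{BK} and by Lototsky, Mikulevicius, and Rozovskii \cite{LMR}. The version
in which the Galerkin approximation comes first was analyzed by Fung and
Lototsky \cite{FL}, and then by Lototsky \cite{L03} for correlated noise and
degenerate diffusion. Let $\Ld=-\nabla^2+1+|x|^2$. For smooth enough
coefficients and $\Ld^\nu p_0\in W^1_2(\R^d)$, $\nu>d+1$, Theorem 6.2 in
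\cite{L03} bounds the mean square $L_2(\R^d)$ error by
\begin{equation}\label{old}
\frac{C(\nu,T)}{K^{2(\nu-d-1)/d}}+
\left(CC_K\frac{\D+K^{2/d}\D^2}{n}+\frac{(CC_K)^{N+1}\D^N}{(N+1)!}\right)
e^{CC_KT},
\end{equation}
where $C_K=1+C_\rho K^{1/d}$, and $C_\rho>0$ if the noise is correlated. In
that case \eqref{old} tends to zero only if $n/\D$ grows exponentially in
$K^{1/d}$.

Further convergence results for correlated noise, with a survey, are in
Lototsky \cite{L06}. For strongly parabolic equations, Lototsky and Rozovskii
\cite[Theorem 9.5]{LR} obtained geometric convergence in $N$, and Zhang,
Tretyakov, Rozovskii, and Karniadakis \cite{ZTRK} found the order $\D^N+\D^2$
for the step-by-step expansion with commutative noise. Lototsky and Stemmann
\cite{LS} treated colored noise with bounded noise operators. Other schemes
for the correlated problem were studied by Sun and Yau \cite{SY} and, for
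non-degenerate diffusion, by Meng, Yau, and Zhang \cite{MYZ}. To our
knowledge, no bound for the full algorithm that is uniform in $K$ was
available in the degenerate case, and the exact rates were not known.

Our main result, Theorem \ref{main}, concerns the same algorithm. Under the
assumptions of \cite{L03}, and in fact for every integer $\nu\ge1$, it
replaces \eqref{old} with
\begin{equation}\label{new}
C\left(\frac1{K^{2\nu/d}}+
\Big(\frac{\D^N}{(N+1)!}\Big)^{\min\{1,\,2\nu/(N+1)\}}+\frac\D n\right)
\|\Ld^\nu p_0\|_{L_2}^2,
\end{equation}
where $C$ does not depend on $K,N,n,\D$. If the operators $\cM_l$ commute,
then $\D/n$ improves to $\D^2/n^3$ for the cosine basis in time, and to
$(\D/n)^3$ for the Legendre basis with $n\ge2$. The Galerkin matrices need not
commute, so the improvement applies to every model with uncorrelated noise or
scalar observations. Theorem \ref{lower} shows that none of these terms can be
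improved in general.

Several ingredients have precedents. A smooth frequency cut-off in the energy
estimate was used by Duch\^ene and Marstrander \cite{DM} for Fourier
approximations of deterministic hyperbolic systems. Orthogonality of the chaos
truncation error underlies the estimates in \cite{LMR,ZTRK}, and the geometric
factor under strong parabolicity goes back to \cite{L06,LR}. Huschto,
Podolskij, and Sager \cite{HPS} applied Malliavin calculus to chaos
truncations of ordinary equations. Our use of additional Wiener processes is a
form of the averaging over characteristics of Krylov and Rozovskii \cite{Roz}.
For Legendre expansions of the Wiener process, see Foster, Lyons, and
Oberhauser \cite{FLO}. The lower bound for linear measurements extends those
of Clark and Cameron \cite{CC} and Dickinson \cite{Di} for the L\'evy area.

Sections 2 and 3 treat the Galerkin and chaos truncations for an abstract
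evolution equation. The abstract assumptions are checked for the filtering
model in Section 4, and the algorithm is recalled in Section 5. Section 6
contains the main results. Two longer proofs are postponed to Sections 7
and 8.

\section{Galerkin approximation of dissipative evolution equations}

Let $\bH^0$ be a real Hilbert space with an orthonormal basis $\{e_k\}$, and
let $\Ld e_k=\ld_ke_k$, where $1\le\ld_1\le\ld_2\le\dots$ and
$\ld_k\to\infty$. For $a\ge0$, the space $\bH^a$ has the inner product
$$
(v,w)_a=\sum_k\ld_k^a\,(v,e_k)_0\,(w,e_k)_0
$$
and the norm $\|\cdot\|_a$. Put $\bH^\infty=\bigcap_a\bH^a$. The projection
$P_K$ on the span of $e_1,\dots,e_K$ is orthogonal in every $\bH^a$; we set
$P_0=0$. We write $[F,G]=FG-GF$ and $x\wedge y=\min(x,y)$.

The word \emph{interpolation} refers to the following case of the Stein--Weiss
theorem \cite[Section 5.4]{BL}. Suppose a linear map has norm at most $M_i$
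from an $L_2$ space of $\bH^{a_i'}$-valued functions to an $L_2$ space of
$\bH^{a_i}$-valued functions, $i=0,1$. Then, for $0\le\theta\le1$, its norm
for the pair of indices $(1-\theta)(a_0',a_0)+\theta(a_1',a_1)$ is at most
$M_0^{1-\theta}M_1^\theta$.

We study the equation
\begin{equation}\label{see}
du=\A u\,dt+\sum_{l=1}^r\B_lu\,dW_l(t),\qquad
\A=\B_0+\frac12\sum_{j=1}^{\bar r}\B_j^2,
\end{equation}
for $0\le t\le T$, where $\bar r\ge r$, $W$ is a standard Wiener process, and
$u(0)=u_0\in\bH^\infty$ is non-random. The operators $\B_j$ and their formal
adjoints $\B_j^*$ in $\bH^0$ map $\bH^\infty$ continuously to itself. Put
$D_j=(\B_j-\B_j^*)/2$ and $c_j=(\B_j+\B_j^*)/2$. Fix an integer $q\ge2$ and a
number $C^*\ge1$, and assume the following for all $v,w\in\bH^\infty$.

\begin{enumerate}
\item[{\bf A1.}] For every integer $a\ge0$ there is a number $C_a$, with
$C_a\le C^*$ if $a\le q$, such that, for $0\le j\le\bar r$,
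\begin{gather}
\|\B_jv\|_a\le C_a\|v\|_{a+1},\qquad
|(\B_jv,w)_a+(v,\B_jw)_a|\le C_a\|v\|_a\|w\|_a,\label{skew}\\
2(\A v,v)_a+\sum_{j=1}^{\bar r}\|\B_jv\|_a^2\le C_a\|v\|_a^2.\label{diss}
\end{gather}
\item[{\bf A2.}] $\|[\Ld,D_j]v\|_0\le C^*\|v\|_2$ for $j\ge0$, and, for
$j\ge1$,
$$
\|[[\Ld,D_j],D_j]v\|_0\le C^*\|v\|_2,\qquad\|[c_j,D_j]v\|_0\le C^*\|v\|_0.
$$
\end{enumerate}

In Sections 2, 3, and 7, the number $C$ depends only on $C^*,q,\bar r,T$,
unless stated otherwise. The bounds with $a>q$ serve only to justify the
computations.

Call a random element \emph{smooth} if it is square integrable in every
$\bH^a$, and a process smooth if it is adapted and mean square continuous in
every $\bH^a$. For smooth $f$ and $g_l$, consider
\begin{equation}\label{inh}
dz=(\A z+f)\,dt+\sum_{l=1}^r(\B_lz+g_l)\,dW_l(t).
\end{equation}
The \emph{Galerkin approximation} $z^K$ solves the equation obtained by
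applying $P_K$ to the right-hand side and to the initial condition.

\begin{lemma}\label{basic}
Assume {\bf A1} and let $0\le t\le t'\le T$.

{\rm(a)} If $z$ is a smooth solution of \eqref{inh} and $a\le q$ is an
integer, then
\begin{equation}\label{energy}
\E\|z(t')\|_a^2\le C\,\E\|z(t)\|_a^2+
C\int_t^{t'}\E\Big(\|f\|_a^2+\sum_l\|g_l\|_{a+1}^2\Big)d\theta .
\end{equation}

{\rm(b)} If $g_l=0$ and a smooth initial condition is given at time $t$, then
\eqref{inh} has a unique smooth solution, and $z^K(t')\to z(t')$ in every
$L_2(\Omega;\bH^a)$, uniformly in $t'$. With $S(t',t)$ denoting the solution
operator for $f=0$,
\begin{equation}\label{duh}
z(t')=S(t',t)z(t)+\int_t^{t'}S(t',\theta)f(\theta)\,d\theta .
\end{equation}

{\rm(c)} For real $a\in[0,q]$,
$\E\|S(t',t)v\|_a^2\le e^{C^*(t'-t)}\E\|v\|_a^2$. The same bound holds for the
Galerkin solution operator $S^K(t',t)$ and for $\Phi^K_{t'-t}$, where
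$\Phi_t^K=e^{tP_K\A P_K}P_K$.
\end{lemma}

\begin{proof}
By \eqref{skew}, $|(\B_lz,g_l)_a|\le2C_a\|z\|_a\|g_l\|_{a+1}$. The It\^o
formula, \eqref{diss}, and the Gronwall inequality then give (a). They also
give \eqref{energy} for $a>q$, with $C$ depending on $C_a$.

Since $P_K$ is orthogonal in $\bH^a$, inequality \eqref{diss} holds for
$P_K\A$ and $P_K\B_j$ on the range of $P_K$. Hence the $z^K$ in (b) are
bounded in every $L_2(\Omega;\bH^a)$. They solve \eqref{inh} with the free
terms $P_Kf+(P_K-I)\A z^K$ and $(P_K-I)\B_lz^K$. Because
$\|(I-P_K)v\|_a^2\le\ld_{K+1}^{-1}\|v\|_{a+1}^2$, these terms converge to $f$
and $0$ in every norm. By \eqref{energy}, the $z^K$ converge to a smooth
solution, and the solution is unique. Formula \eqref{duh} is the limit of the
variation of constants formula for $z^K$.

For $a=0$ and $a=q$, part (c) follows from the It\^o formula and
\eqref{diss}. Interpolation gives the other values of $a$.
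\end{proof}

A direct comparison of $u$ and $u^K$ through \eqref{energy} loses derivatives.
To avoid the loss, we apply the energy estimate to the low modes only. Fix
$\chi\in\bC_0^\infty(\R)$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1/2]$,
and $\chi=1$ on $[2/3,1]$. For $\mu>0$, put
$$
R=(I+\Ld/\mu)^{-1},\qquad Q_\mu=\chi(R).
$$
Then $Q_\mu e_k=e_k$ if $\ld_k\le\mu/2$, and $Q_\mu e_k=0$ if $\ld_k\ge\mu$.

For an operator $G$ on $\bH^\infty$, define $\delta_jG=\B_j^*G+G\B_j$. If $G$
is symmetric, then
\begin{equation}\label{gen}
2(G\A v,v)_0+\sum_{j=1}^{\bar r}(G\B_jv,\B_jv)_0=
\Big(\big(\delta_0G+\tfrac12\sum_{j=1}^{\bar r}\delta_j^2G\big)v,v\Big)_0 .
\end{equation}

\begin{lemma}\label{cut}
Under {\bf A1} and {\bf A2}, for all $\mu>0$ and $v\in\bH^\infty$,
$$
2(Q_\mu\A v,v)_0+\sum_{l=1}^r(Q_\mu\B_lv,\B_lv)_0\le C\|v\|_0^2 .
$$
\end{lemma}

\begin{proof}
Write $Q=Q_\mu$, and let $\|\cdot\|$ be the operator norm in $\bH^0$. As
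$Q\ge0$, it is enough by \eqref{gen} to bound $\|\delta_0Q\|$ and
$\|\delta_j^2Q\|$, $j\ge1$. Fix $j\ge1$, and write $c=c_j$ and $G'=[G,D_j]$.
The prime obeys the Leibniz rule, so
$$
R'=-\mu^{-1}R\Ld'R,\qquad R''=2\mu^{-2}R\Ld'R\Ld'R-\mu^{-1}R\Ld''R .
$$
Since $\|R\|\le1$ and $\|Rv\|_2\le\mu\|v\|_0$, assumption {\bf A2} gives
$\|R'\|+\|R''\|\le C$. The group $e^{itR}$ is unitary and norm continuous in
the complexification of every $\bH^a$, and
$$
(e^{itR})'=i\int_0^te^{i(t-\theta)R}R'e^{i\theta R}\,d\theta .
$$
Thus $\|(e^{itR})'\|\le C|t|$, and a second application of the Leibniz rule
gives $\|(e^{itR})''\|\le C(|t|+t^2)$. By Fourier inversion, $Q$ is the
integral of $e^{itR}$ against a fixed Schwartz function of $t$. Therefore
$\|Q'\|+\|Q''\|\le C$. Finally,
\begin{align*}
\delta_jQ&=Q'+cQ+Qc,\\
\delta_j^2Q&=Q''+2(cQ'+Q'c)+c'Q+Qc'+c^2Q+2cQc+Qc^2,
\end{align*}
and $\|c\|+\|c'\|\le C$ by \eqref{skew} and {\bf A2}. For $j=0$ the same
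argument bounds $Q'$, and hence $\delta_0Q$.
\end{proof}

\begin{theorem}\label{gal}
Assume {\bf A1} and {\bf A2}. If $a,s\ge0$, $a+s\le q$, and $K\ge0$, then
$$
\sup_{0\le t\le T}\E\|u(t)-u^K(t)\|_a^2\le C\ld_{K+1}^{-s}\|u_0\|_{a+s}^2 .
$$
\end{theorem}

\begin{proof}
For $s=0$ this is Lemma \ref{basic}(c). The pairs $(a,s)$ in question form a
triangle with vertices $(0,0)$, $(q,0)$, $(0,q)$. By interpolation, only
$a=0$, $s=q$ remains.

Put $z=u-u^K$, $\mu=\ld_{K+1}$, and $Q=Q_\mu$. Since $Q^{1/2}P_K=Q^{1/2}$,
$$
d(Q^{1/2}z)=Q^{1/2}\A z\,dt+\sum_{l=1}^rQ^{1/2}\B_lz\,dW_l(t),\qquad
Q^{1/2}z(0)=0 .
$$
The It\^o formula and Lemma \ref{cut} give
$\E(Qz(t),z(t))_0\le C\int_0^t\E\|z(\theta)\|_0^2\,d\theta$. On the other
hand,
$$
\|z\|_0^2\le(Qz,z)_0+(2/\mu)^q\|z\|_q^2,
$$
and $\E\|z(t)\|_q^2\le C\|u_0\|_q^2$ by Lemma \ref{basic}(c). Hence
$$
\E\|z(t)\|_0^2\le C\mu^{-q}\|u_0\|_q^2+C\int_0^t\E\|z(\theta)\|_0^2\,d\theta,
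$$
and the Gronwall inequality completes the proof.
\end{proof}

\section{Step-by-step Wiener chaos expansion}

Let $\D=T/M$ and $t_i=i\D$. We use one of two orthonormal bases $\{m_k\}$ in
$L_2([0,\D])$. The \emph{cosine basis} is $m_1=\D^{-1/2}$,
$m_{k+1}(t)=(2/\D)^{1/2}\cos(\pi kt/\D)$. In the \emph{Legendre basis}, $m_k$
is a polynomial of degree $k-1$.

Let $J$ be the set of arrays $\alpha=(\alpha_k^l)$, $k\ge1$, $1\le l\le r$, of
non-negative integers with $|\alpha|=\sum\alpha_k^l<\infty$. With $H_k$
denoting the monic Hermite polynomials for the standard Gaussian measure, put
\begin{equation}\label{xi}
\xi^i_{k,l}=\int_{t_{i-1}}^{t_i}m_k(t-t_{i-1})\,dW_l(t),\qquad
\xi^i_\alpha=\frac1{\sqrt{\alpha!}}\prod_{k,l}H_{\alpha_k^l}(\xi^i_{k,l}),
\end{equation}
where $\alpha!=\prod\alpha_k^l!$. By the Cameron--Martin theorem \cite{CM},
the products $\xi^1_{\alpha_1}\cdots\xi^M_{\alpha_M}$, $\alpha_i\in J$, form
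an orthonormal basis in $L_2(\Omega,\cF^W_T)$.

According to \cite[Theorem 3.2]{L03},
\begin{equation}\label{wce}
S^K(t_i,t_{i-1})=\sum_{\alpha\in J}
\frac{\varphi_\alpha^K(\D)}{\sqrt{\alpha!}}\,\xi^i_\alpha,
\end{equation}
where the non-random operators $\varphi^K_\alpha(t)$ solve
\begin{equation}\label{Ssys}
\dot\varphi_\alpha^K=P_K\A\varphi_\alpha^K+
\sum_{k,l}\alpha_k^l\,m_k(t)P_K\B_l\varphi^K_{\alpha(k,l)},\qquad
\varphi^K_\alpha(0)=1_{\{|\alpha|=0\}}P_K .
\end{equation}
Here $\alpha(k,l)$ is obtained from $\alpha$ by lowering a positive entry
$\alpha_k^l$ by one. For $N,n\ge1$, let $J_N^n$ consist of all $\alpha$ with
$|\alpha|\le N$ and $\alpha_k^l=0$ for $k>n$. The approximation we study is
\begin{equation}\label{scheme}
u_N^{K,n}(t_0)=P_Ku_0,\qquad
u_N^{K,n}(t_i)=\sum_{\alpha\in J_N^n}\xi_\alpha^i\,
\frac{\varphi_\alpha^K(\D)}{\sqrt{\alpha!}}\,u_N^{K,n}(t_{i-1}).
\end{equation}

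Let $\Pi_N$ be the projection that keeps the basis elements
$\xi^1_{\alpha_1}\cdots\xi^M_{\alpha_M}$ with $|\alpha_j|\le N$ for all $j$.
Let $\Pi^n$ keep those that involve no $\xi^j_{k,l}$ with $k>n$. The two
projections commute and are orthogonal in every
$L_2(\Omega,\cF_T^W;\bH^a)$.

\begin{prop}\label{split}
At every time $t_i$, we have $u_N^{K,n}=\Pi_N\Pi^nu^K$ and
$$
\E\|u-u_N^{K,n}\|_a^2\le
\E\|u-u^K\|_a^2+\E\|u-\Pi_Nu\|_a^2+\E\|u-\Pi^nu\|_a^2 .
$$
\end{prop}

\begin{proof}
The factors in $u^K(t_i)=S^K(t_i,t_{i-1})\cdots S^K(t_1,t_0)u_0$ are
independent, so the expansion of $u^K(t_i)$ is the product of the series
\eqref{wce}. Recursion \eqref{scheme} retains exactly the terms with
$\alpha_1,\dots,\alpha_i\in J_N^n$. This proves the first statement. With
$\Pi=\Pi_N\Pi^n$, the error is the orthogonal sum of $\Pi(u-u^K)$ and
$(I-\Pi)u$. It remains to note that $I-\Pi\le(I-\Pi_N)+(I-\Pi^n)$.
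\end{proof}

The last two terms involve the exact solution and do not contain $K$. To
estimate the first of them, we introduce another Galerkin system and choose
its size to suit $N$ and $\D$. Define
\begin{equation}\label{tau}
\tau_N=\left(\frac{\D^N}{(N+1)!}\right)^{1/(N+1)} .
\end{equation}
By Stirling's formula, $\tau_N\asymp\D^{N/(N+1)}/N$.

\begin{theorem}\label{thN}
Assume {\bf A1} and {\bf A2}, and let $a,s\ge0$, $a+s\le q$. Then
$$
\max_i\E\|u(t_i)-\Pi_Nu(t_i)\|_a^2\le C\,\cE_N\|u_0\|_{a+s}^2
$$
in each of the following cases.
\begin{enumerate}
\item $\cE_N=\tau_N^{\,s\wedge(N+1)}$, with no further assumptions.
\item $\cE_N=\gamma^{-N}\D^{s\wedge N}$, if $\gamma>1$ and $\A$ also has a
representation \eqref{see}, satisfying {\bf A1} and {\bf A2}, in which the
operators with indices $1,\dots,r$ are $\gamma\B_1,\dots,\gamma\B_r$. Here $C$
depends also on $\gamma$ and on the constants of that representation.
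\item $\cE_N=(C\D)^N/(N+1)!$, if $\B_1,\dots,\B_r$ have norm at most $C^*$ in
$\bH^0$ and in $\bH^q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\mu>0$, let $L\ge0$ be the number of eigenvalues $\ld_k\le\mu$. By
Theorem \ref{gal},
\begin{equation}\label{aux}
\E\|(I-\Pi_N)u(t_i)\|_a^2\le
C\mu^{-s}\|u_0\|_{a+s}^2+2\E\|(I-\Pi_N)u^L(t_i)\|_a^2 .
\end{equation}
For $j\le i$, iterate the equality
$$
u^L(t)=\Phi^L_{t-t_{j-1}}u^L(t_{j-1})+
\sum_l\int_{t_{j-1}}^t\Phi^L_{t-\theta}\B_lu^L(\theta)\,dW_l(\theta)
$$
to get $u^L(t_j)=y_j+z_j$. The term $y_j$ is a sum of iterated integrals over
$[t_{j-1},t_j]$, of multiplicity at most $N$ and with non-random kernels,
applied to $u^L(t_{j-1})$. The remainder $z_j$ is an iterated integral of
multiplicity $N+1$. The expansion of $S^L(t_i,t_j)y_j$ has no terms with
$|\alpha_j|>N$. Therefore the terms of $u^L(t_i)$ with $|\alpha_j|>N$ have
total squared norm at most $\E\|S^L(t_i,t_j)z_j\|_a^2\le C\E\|z_j\|_a^2$.
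Summation over $j$ and the It\^o isometry give
\begin{multline}\label{rem}
\E\|(I-\Pi_N)u^L(t_i)\|_a^2\\
\le C\sum_{j=1}^M\sum_{l_0,\dots,l_N=1}^r\int
\E\big\|\Phi^L_{t_j-\theta_N}\B_{l_N}\cdots
\Phi^L_{\theta_1-\theta_0}\B_{l_0}u^L(\theta_0)\big\|_a^2\,
d\theta_0\cdots d\theta_N,
\end{multline}
with integration over $t_{j-1}<\theta_0<\dots<\theta_N<t_j$.

Put $C_\B=r(C^*)^2$. By \eqref{skew} and interpolation, for $v$ in the range
of $P_L$, $0\le a'\le q$, and $0\le\ep\le1$,
\begin{equation}\label{bern}
\sum_{l=1}^r\|\B_lv\|_{a'}^2\le C_\B\|v\|_{a'+1}^2\le
C_\B\,\mu^{1-\ep}\|v\|_{a'+\ep}^2 .
\end{equation}
By Lemma \ref{basic}(c), all the factors $\Phi^L$ in \eqref{rem} together
contribute at most $e^{C^*\D}$.

(1) We may assume $s\le N+1$. Apply \eqref{bern} $N+1$ times with
$\ep=s/(N+1)$. The right-hand side of \eqref{rem} is then at most
$$
CM\frac{\D^{N+1}}{(N+1)!}\,C_\B^{N+1}\mu^{N+1-s}\|u_0\|_{a+s}^2
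=CT(C_\B\mu\tau_N)^{N+1}\mu^{-s}\|u_0\|_{a+s}^2 .
$$
Choose $\mu=1/(C_\B\tau_N)$ and use \eqref{aux}.

(2) We may assume $s\le N$. Let $\bar u$ solve \eqref{see} with the same $\A$
and with the noise operators $\bar\B_l=\sqrt\gamma\,\B_l$. Since
$\gamma^2\B_l^2=\bar\B_l^2+(\gamma-1)\bar\B_l^2$, this equation satisfies
{\bf A1} and {\bf A2}. Moreover, for $a'=0$ and $a'=q$, \eqref{diss} gives
$$
\frac d{dt}\E\|\bar u^L\|_{a'}^2+
(\gamma-1)\sum_l\E\|\bar\B_l\bar u^L\|_{a'}^2\le C\E\|\bar u^L\|_{a'}^2 .
$$
After integration and interpolation,
$\sum_l\int_0^T\E\|\bar\B_l\bar u^L\|_{a+s}^2\,dt\le C\|u_0\|_{a+s}^2$. In
\eqref{rem}, written for $\bar u$, use this bound for $\bar\B_{l_0}$, and use
\eqref{bern} with $\ep=s/N$ for the other $N$ operators. The result is at most
$C(C_{\bar\B}\mu\D)^N\mu^{-s}\|u_0\|_{a+s}^2$. With $\mu=1/(C_{\bar\B}\D)$,
inequality \eqref{aux} yields
$$
\E\|(I-\Pi_N)\bar u(t_i)\|_a^2\le C\D^s\|u_0\|_{a+s}^2 .
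$$
By \eqref{Ssys} and passage to the limit $K\to\infty$, a chaos coefficient of
$u(t_i)$ of total degree $k$ is $\gamma^{-k/2}$ times that of $\bar u(t_i)$.
Only degrees $k>N$ occur in the range of $I-\Pi_N$, and (2) follows.

(3) By interpolation, $\sum_l\|\B_lv\|_a^2\le C_\B\|v\|_a^2$. Use this in
\eqref{rem} and let $L\to\infty$.
\end{proof}

The truncation in $n$ requires one more assumption.

\begin{enumerate}
\item[{\bf A3.}] Let $1\le l\le r$, and let $(G,\kappa)$ be either $(\B_l,1)$
or $([\B_l,\A],2)$. Then the operators $G$, $[G,\B_j]$ for $j\ge0$, and
$[[G,\B_j],\B_j]$ for $j\ge1$ have norm at most $C^*$ from $\bH^{a+\kappa}$ to
$\bH^a$, $a=0,\dots,q-\kappa$.
\end{enumerate}

Let $\eta$ be the largest of the norms of $[\B_k,\B_l]$ from $\bH^{a+2}$ to
$\bH^{a+1}$, where $1\le k,l\le r$ and $a=0,\dots,q-2$. Put
\begin{equation}\label{beta}
\beta_n=\begin{cases}\D^2/n^3&\text{for the cosine basis},\\
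\D^3/n^3&\text{for the Legendre basis and }n\ge2.\end{cases}
\end{equation}
For $n=1$ the two bases give the same approximation, and $\beta_1=\D^2$.

\begin{theorem}\label{thn}
Assume {\bf A1} and {\bf A3}, and let $a,s\ge0$, $a+s\le q$. Then, for both
bases and all $i$,
\begin{align}
\E\|u(t_i)-\Pi^nu(t_i)\|_a^2&\le C(\D/n)^{s\wedge1}\|u_0\|_{a+s}^2,
\label{n1}\\
\E\|u(t_i)-\Pi^nu(t_i)\|_a^2&\le
C\big(\eta^2\D/n+\beta_n\big)^{(s/2)\wedge1}\|u_0\|_{a+s}^2.\label{n2}
\end{align}
\end{theorem}

The proof is given in Section 7.

\section{The filtering model}

The state $X(t)\in\R^d$ and the observations $Y(t)\in\R^r$ satisfy
\begin{equation}\label{model}
\begin{aligned}
dX&=b(X)\,dt+\sigma(X)\,dW(t)+\rho(X)\,dV(t),\\
dY&=h(X)\,dt+dV(t),\qquad Y(0)=0.
\end{aligned}
\end{equation}
Under the measure $\bP$, the processes $W$ and $V$ are standard Wiener
processes of dimensions $d_1$ and $r$, the variable $X(0)$ has a density
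$p_0\in L_2(\R^d)$, and the three are independent. Denote by $\bC_b^k$ the
functions with bounded continuous derivatives of orders $0,\dots,k$.

\medskip
{\bf Assumption R.} For some integer $q\ge2$, $\sigma,\rho\in\bC_b^{q+3}$ and
$b,h\in\bC_b^{q+2}$.
\medskip

For $q=2\nu$ these are the conditions on the coefficients in
\cite[Definition 6.1]{L03}. Define
$$
\cL g=\frac12\sum_{i,j}(\sigma\sigma^*+\rho\rho^*)_{ij}\,\partial_i\partial_jg
+\sum_ib_i\,\partial_ig,\qquad
\cM_lg=h_lg+\sum_i\rho_{il}\,\partial_ig,
$$
and
$$
Z_t=\exp\Big(\int_0^th^*(X)\,dY-\frac12\int_0^t|h(X)|^2d\theta\Big),\qquad
d\Pt=Z_T^{-1}d\bP .
$$
Under $\Pt$, the process $Y$ is a standard Wiener process. With
$\phi_t[f]=\Et[f(X(t))Z_t\,|\,\cF_t^Y]$, the optimal filter is
$\E[f(X(t))\,|\,\cF^Y_t]=\phi_t[f]/\phi_t[1]$.

We use the following known facts; see \cite[Theorem 6.2.1]{Roz} and
\cite[Section 4]{L03}. For $g$ in the Sobolev space $W_2^1(\R^d)$,
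\begin{equation}\label{diss0}
2\langle\cL^*g,g\rangle+\sum_l\|\cM_l^*g\|_{L_2}^2\le C\|g\|_{L_2}^2 .
\end{equation}
If $p_0\in W_2^1$, then the equation
\begin{equation}\label{zakai}
dp=\cL^*p\,dt+\sum_{l=1}^r\cM_l^*p\,dY_l(t),\qquad p(0)=p_0,
\end{equation}
has a unique solution in
$L_2(\Omega\times(0,T);W_2^1)\cap L_2(\Omega;\bC([0,T];L_2))$ under $\Pt$,
and, for bounded measurable $f$,
\begin{equation}\label{ufd}
\phi_t[f]=\int_{\R^d}f(x)p(t,x)\,dx .
\end{equation}
By \eqref{diss0}, the map $p_0\mapsto p(t)$ extends by continuity to densities
in $L_2$. Approximating $p_0$ in $L_1\cap L_2$, we keep \eqref{ufd} for
bounded $f$ with compact support. In particular $p\ge0$, and monotone
convergence gives \eqref{ufd} whenever $\E|f(X(t))|<\infty$.

From now on, in the filtering problem, $\bH^0=L_2(\R^d)$,
$\Ld=-\nabla^2+1+|x|^2$, and the $e_k$ are the Hermite functions, ordered by
total degree. Then $\ld_k\asymp k^{1/d}$, $\bH^\infty$ is the Schwartz space,
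and, for integer $a$,
\begin{equation}\label{norm}
\|v\|_a\asymp\sum_{|\mathbf i|+|\mathbf j|\le a}
\|x^{\mathbf i}\partial^{\mathbf j}v\|_0;
\end{equation}
see \cite[Chapter 4]{Shu}. Note that $\|v\|_{2\nu}=\|\Ld^\nu v\|_0$. Equation
\eqref{zakai} takes the form \eqref{see}, with $Y$ as the Wiener process, if
$\bar r=r+d_1$ and
$$
\B_l=\cM_l^*,\qquad\B_{r+j}v=-\sum_i\partial_i(\sigma_{ij}v),\qquad
\B_0=\cL^*-\frac12\sum_{j=1}^{\bar r}\B_j^2 .
$$

\begin{prop}\label{verify}
If $b,\sigma,\rho,h\in\bC_b^\infty$, then {\bf A1}--{\bf A3} hold. The number
$C^*$ depends only on $q$, the dimensions, and the norms of the coefficients
in the spaces of Assumption {\rm R}.
\end{prop}

\begin{proof}
Let $\cO_k$ be the class of differential operators of order at most one whose
coefficients are bounded in $\bC_b^k$ in terms of the stated quantities. Then
$\B_j,D_j\in\cO_{q+2}$ for $j\ge1$. The second-order terms in $\B_0$ cancel,
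and $\B_0,D_0\in\cO_{q+1}$. By \eqref{norm}, an operator from $\cO_k$ is
bounded from $\bH^{a+1}$ to $\bH^a$ for integer $a\le k$. This gives the first
inequality in \eqref{skew}.

Consider the operators
$Z=\sum_{|\mathbf i|+|\mathbf j|\le a}
z_{\mathbf{ij}}(x)x^{\mathbf i}\partial^{\mathbf j}$ with
$z_{\mathbf{ij}}\in\bC_b^\infty$. They are bounded from $\bH^a$ to $\bH^0$,
and $Z_1=[Z,\B_j]$ is an operator of the same kind. If the $z_{\mathbf{ij}}$
are constant, then the coefficients of $Z_1$ involve at most $a$ derivatives
of the coefficients of $\B_j$, and those of $[Z_1,\B_j]$ at most $a+1$. For
two such operators $U,Z$ and a function $g$,
\begin{equation}\label{leib}
\delta_j(U^*gZ)=U_1^*gZ+U^*(\delta_jg)Z+U^*gZ_1 .
\end{equation}
If $\B_j=\mathbf v\cdot\nabla+v_0$, then $\delta_jg$ is multiplication by the
function $2v_0g-\operatorname{div}(g\mathbf v)$.

Now $\Ld^a$ is a finite sum of operators $Z^*Z$ with constant
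$z_{\mathbf{ij}}$. Indeed, for $a=2k$ take $Z=\Ld^k$, and for $a=2k+1$ take
$\Ld^k$, $x_i\Ld^k$, and $\partial_i\Ld^k$. Applying \eqref{leib} once or
twice, we bound the bilinear forms of $\delta_j\Ld^a$, $j\ge0$, and of
$\delta_j^2\Ld^a$, $j\ge1$, by a multiple of $\|v\|_a\|w\|_a$. The first bound
is the second inequality in \eqref{skew}. The two bounds and \eqref{gen} give
\eqref{diss}. For $a\le q$ only the derivatives controlled by Assumption R are
used; for $a>q$ the same argument gives finite constants. This proves
{\bf A1}.

The same commutator count, with $Z=\Ld$, $a=2$, and $D_j$ in place of $\B_j$,
gives the bounds on $\Ld$ in {\bf A2}. The operator $[c_j,D_j]$ is
multiplication by a bounded function.

For {\bf A3}, use $[\cO_k,\cO_{k'}]\subset\cO_{(k\wedge k')-1}$. If $G=\B_l$,
all the operators listed there belong to $\cO_q$. Next,
$$
[\B_l,\A]=[\B_l,\B_0]+\frac12\sum_{j\ge1}
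\big([\B_l,\B_j]\B_j+\B_j[\B_l,\B_j]\big)
$$
is an element of $\cO_q$ plus a sum of products of two elements of
$\cO_{q+1}$. After at most two more commutations we have an element of
$\cO_{q-2}$ plus a sum of products of two elements of $\cO_{q-1}$. These
operators are bounded from $\bH^{a+2}$ to $\bH^a$ for $a\le q-2$.
\end{proof}

\section{Recursive approximation of the filter}

For equation \eqref{zakai}, recursion \eqref{scheme} is the algorithm of
\cite[Section 5]{L03}. We recall it in matrix form.

\medskip
{\it 1. Off-line part.} Form the $K\times K$ matrices with entries
$(\cL^*e_j,e_i)_0$ and $(\cM_l^*e_j,e_i)_0$. Solve \eqref{Ssys} on $[0,\D]$
for $\alpha\in J_N^n$, and store the matrices
$\Gamma_\alpha=\varphi_\alpha^K(\D)/\sqrt{\alpha!}$. Compute the numbers
$\mathbf p_k(0)=(p_0,e_k)_0$ and $f_k=\int fe_k\,dx$.

\medskip
{\it 2. On-line part, step $i$.} Compute $\xi^i_\alpha$ from \eqref{xi}, with
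$Y$ in place of $W$, and put
$$
\mathbf p(i)=\sum_{\alpha\in J_N^n}\xi_\alpha^i\,\Gamma_\alpha\mathbf p(i-1),
\qquad p_N^{K,n}(t_i)=\sum_{k=1}^K\mathbf p_k(i)e_k,\qquad
\tilde\phi_{t_i}[f]=\sum_{k=1}^K\mathbf p_k(i)f_k .
$$

The conditional density of $X(t_i)$ is $\pi_i=p(t_i)/\phi_{t_i}[1]$. Since
$p_N^{K,n}(t_i)$ can change sign, we approximate $\pi_i$ by the positive part
of $p_N^{K,n}(t_i)$, normalized to have integral one. Denote the result by
$\tilde\pi_i$. If the positive part vanishes, put $\tilde\pi_i=p_0$.

\section{Sharp rate of convergence}

Recall that $\tau_N$ and $\beta_n$ are defined in \eqref{tau} and
\eqref{beta}.

\begin{theorem}\label{main}
Let Assumption {\rm R} hold, let $a,s\ge0$ be real numbers with $a+s\le q$,
and let $p_0\in\bH^{a+s}$. Then, for the cosine and the Legendre bases and for
all $K,N,n,M\ge1$,
\begin{equation}\label{mainest}
\max_{0\le i\le M}\Et\|p(t_i)-p_N^{K,n}(t_i)\|_a^2\le
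C\big(K^{-s/d}+\cE_N+\cE_n'\big)\|p_0\|_{a+s}^2,
\end{equation}
where
$$
\cE_N=\tau_N^{\,s\wedge(N+1)},\qquad\cE'_n=(\D/n)^{s\wedge1}.
$$
The following replacements are also allowed.
\begin{enumerate}
\item If $\cM_1,\dots,\cM_r$ commute, in particular if $r=1$ or $\rho=0$, one
can take $\cE_n'=\beta_n^{(s/2)\wedge1}$.
\item If $\sigma\sigma^*\ge\ep_0I$ with $\ep_0>0$, one can take
$\cE_N=\gamma^{-N}\D^{s\wedge N}$ for some $\gamma>1$.
\item If $\rho=0$, one can take $\cE_N=(C\D)^N/(N+1)!$.
\end{enumerate}
The numbers $C$ and $\gamma$ depend only on $q$, $T$, the dimensions, the
norms in Assumption {\rm R}, and, in case {\rm(2)}, on $\ep_0$.
\end{theorem}

\begin{proof}
Suppose first that the coefficients are in $\bC_b^\infty$ and
$p_0\in\bH^\infty$. By Proposition \ref{verify}, the results of Sections 2
and 3 apply, and \eqref{mainest} follows from Proposition \ref{split} and
Theorems \ref{gal}, \ref{thN}, and \ref{thn}. In case (1), $\eta=0$. In case
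(3), $\B_l$ is multiplication by $h_l$, which is bounded in $\bH^0$ and
$\bH^q$. In case (2), choose $\gamma>1$ with
$(\gamma^2-1)\rho\rho^*\le\ep_0I/2$, and put
$$
\bar\sigma=\big(\sigma\sigma^*-(\gamma^2-1)\rho\rho^*\big)^{1/2}.
$$
The model with the coefficients $b,\bar\sigma,\gamma\rho,\gamma h$ has the
same operator $\cL$ and the noise operators $\gamma\cM_l$. Proposition
\ref{verify}, applied to this model, provides the representation required in
Theorem \ref{thN}(2).

Next, keep $p_0\in\bH^\infty$ and assume only R. Mollify the coefficients at
the scale $\ep$, and mark the resulting objects by the index $\ep$. The norms
in Assumption R do not increase, and the coefficients converge in the norms
with one derivative less. Condition (3) is preserved, and so is (2), with
$\ep_0/2$, for small $\ep$. Commutativity can be lost. However, in case (1)
the coefficients of $[\cM^*_{k,\ep},\cM^*_{l,\ep}]$ tend to zero in
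$\bC_b^q$, so $\eta_\ep\to0$ in \eqref{n2}.

The difference $p-p_\ep$ solves \eqref{inh}, with zero initial condition and
$$
f=(\cL^*-\cL^*_\ep)p_\ep,\qquad g_l=(\cM_l^*-\cM^*_{l,\ep})p_\ep .
$$
We have $\|f\|_0+\|g_l\|_1\le o(1)\|p_\ep\|_2$, and $\Et\|p_\ep(t)\|_2^2$ is
bounded by Lemma \ref{basic}(c). Inequality \eqref{energy} with $a=0$ holds
for $p-p_\ep$, by \eqref{diss0} and the It\^o formula in the triple
$(W_2^1,L_2,W_2^{-1})$. Hence $p_\ep(t_i)\to p(t_i)$ in
$L_2(\Omega;\bH^0)$. The Galerkin matrices converge, and therefore so does the
output of the algorithm. The norm of $L_2(\Omega;\bH^a)$ is lower
semicontinuous under convergence in $L_2(\Omega;\bH^0)$, so \eqref{mainest}
passes to the limit.

Finally, let $p_0\in\bH^{a+s}$. The functions $e^{-\ep\Ld}p_0$ are
non-negative, belong to $\bH^\infty$, and converge to $p_0$ in $\bH^{a+s}$ and
in $L_1$. Normalize them and pass to the limit in the same way.
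\end{proof}

\begin{corollary}\label{filter}
Under the conditions of Theorem \ref{main}, denote the right-hand side of
\eqref{mainest} by $\cE$.

{\rm(a)} If $C_f=\int(1+|x|^2)^{-a}|f(x)|^2dx<\infty$, then
$$
\max_i\Et\big|\phi_{t_i}[f]-\tilde\phi_{t_i}[f]\big|^2\le CC_f\,\cE .
$$

{\rm(b)} If $a>d/2$, then, under the original measure $\bP$,
$$
\max_i\E\|\pi_i-\tilde\pi_i\|_{L_1(\R^d)}\le C(a,d)\,\cE^{1/2}.
$$
\end{corollary}

\begin{proof}
By \eqref{norm} and interpolation, $\|(1+|x|^2)^{a/2}v\|_0\le C\|v\|_a$. The
Cauchy--Schwarz inequality then gives (a), and also
$\|v\|_{L_1}\le C(a,d)\|v\|_a$ for $a>d/2$. Since $p\ge0$, taking the positive
part does not increase the distance to $p(t_i)$. By the triangle inequality,
$$
\phi_{t_i}[1]\,\|\pi_i-\tilde\pi_i\|_{L_1}\le
2\|p(t_i)-p_N^{K,n}(t_i)\|_{L_1}.
$$
Apply $\Et$ and recall that $\phi_{t_i}[1]$ is the density of $\bP$ with
respect to $\Pt$ on $\cF^Y_{t_i}$.
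\end{proof}

\begin{remark}
With $a=0$ and $s=q=2\nu$, Theorem \ref{main} gives \eqref{new}. It implies
\eqref{old}, up to the values of the constants. For $\rho=0$ this follows from
case (3). For $\rho\ne0$, take $\mu=K^{1/d}$ in the inequality
$$
\tau_N^{\,s\wedge(N+1)}\le\mu^{-s}+(\mu\tau_N)^{N+1},\qquad\mu\ge1 .
$$
In the same way, Corollary \ref{filter}(a) with $a=2w$ and $s=2(\nu-w)$
improves the second estimate of \cite[Theorem 6.2]{L03}. There the spatial
term $K^{-2(\nu-w-d-1)/d}$ becomes $K^{-2(\nu-w)/d}$.

No relation between $K$ and $\D$ is required. For example, $N=n=1$ and $s\ge2$
give the mean square error $O(K^{-s/d}+\D)$. If the $\cM_l$ commute and
$s\ge4$, then $N=3$ and two Legendre modes give $O(K^{-s/d}+\D^3)$.
\end{remark}

We turn to lower bounds. For $s\ge0$, define the worst relative error
$$
\Err_s=\sup_{p_0}\ \|p_0\|_s^{-2}\max_{0\le i\le M}
\Et\|p(t_i)-p_N^{K,n}(t_i)\|_0^2,
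$$
where $p_0$ runs over the probability densities in $\bC_0^\infty(\R^d)$.

\begin{definition}
Model \eqref{model} is \emph{of type $\kappa=1$} if $[\cM_k,\cM_l]\ne0$ for
some $k,l$. It is \emph{of type $\kappa=2$} if the $\cM_l$ commute and
$[[\cM_k,\cL],\cM_l]\ne0$ for some $k,l$. It \emph{has a free coordinate} if
$dX_1=dY_1=dV_1$ and the remaining equations, if any, contain neither $X_1$
nor $V_1$.
\end{definition}

For instance, $\cM_1=d/dx$ and $\cM_2=\sin x$ give type 1. If $\rho=0$, then
$[[\cM_l,\cL],\cM_l]=-|\sigma^*\nabla h_l|^2$, so the model is of type 2 as
soon as one of these functions is not identically zero. A free coordinate can
be added to any model without changing its type.

\begin{theorem}\label{lower}
Let the coefficients belong to $\bC_b^\infty$, and let $s\ge0$. There are
numbers $c>0$ and $\D_0>0$, depending only on the model, $T$, and $s$, with
the following properties.
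\begin{enumerate}
\item $\Err_s\ge cK^{-s/d}$.
\item If the model has a free coordinate, then
$\Err_s\ge c\,\tau_N^{\,s\wedge(N+1)}$.
\item If the model is of type $\kappa$, then there are a density
$p_0\in\bC_0^\infty$ and $T_0\in(0,T]$ such that
\begin{equation}\label{info}
\Et\|p(t^*)-\Xi\|_0^2\ge cL^{1-2\kappa},\qquad T_0/2\le t^*\le T_0,
\end{equation}
for every $L\ge1$, all non-random $g_1,\dots,g_L\in L_2((0,T);\R^r)$, and
every $L_2(\R^d)$-valued measurable function $\Xi$ of the $L$ integrals
$\int_0^Tg_j^*\,dY$. In particular, $\Err_s\ge c(\D/n)^{2\kappa-1}$ for
$\D\le\D_0$.
\item If the model is of type $2$ and the cosine basis is used, then
$\Err_s\ge c\D^2/n^3$ for $\D\le\D_0$.
\end{enumerate}
\end{theorem}

The proof is given in Section 8. Consider a smooth model of type $\kappa$ with
a free coordinate, and let $s\ge\kappa$. Theorems \ref{main} and \ref{lower}
together give
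$$
\Err_s\asymp K^{-s/d}+\tau_N^{\,s\wedge(N+1)}+
\begin{cases}\D/n,&\kappa=1,\\ \beta_n,&\kappa=2,\end{cases}
$$
uniformly in $K$, $N$, $n$, and $\D\le\D_0$. The algorithm uses $L=rnT/\D$
linear measurements of $Y$. Thus, for every smooth model of type 1 or 2, the
Legendre version with $n\ge2$ and large $K,N$ attains the order in
\eqref{info}. We do not claim that $\cE'_n$ is sharp for $s<\kappa$, or that
the special forms of $\cE_N$ in cases (2) and (3) of Theorem \ref{main} are
sharp.

\section{Proof of Theorem \ref{thn}}

The error is controlled by the regularity in time of the Malliavin derivative
of the solution. Fix $t^*=t_i$. For an operator $G$, put
$$
\Psi_G(t)=S(t^*,t)\,Gu(t),\qquad0\le t\le t^* .
$$
For a function $\psi$ on an interval $I=[t_{j-1},t_j]$ with values in a
Hilbert space, put
$$
E_n(\psi;I)=\sum_{k>n}\Big\|\int_I\psi(t)m_k(t-t_{j-1})\,dt\Big\|^2,\qquad
[\psi]^2=\sup_{t\ne t'}\frac{\|\psi(t)-\psi(t')\|^2}{|t-t'|}.
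$$
For the functions $\Psi_G$, the Hilbert space is $L_2(\Omega;\bH^a)$.

\begin{lemma}\label{poin}
$\displaystyle\E\|u(t^*)-\Pi^nu(t^*)\|_a^2\le
\sum_{l=1}^r\sum_{j=1}^iE_n\big(\Psi_{\B_l};[t_{j-1},t_j]\big)$.
\end{lemma}

\begin{proof}
This is a Gaussian Poincar\'e inequality. The vector $F=u^K(t^*)$ is the value
of the solution of a linear stochastic ordinary differential equation. Its
Malliavin derivative with respect to $W_l$ at time $t\le t^*$ is
$S^K(t^*,t)\B_lu^K(t)$; see \cite[Section 2.2]{Nu}. The integral of this
derivative against $m_k(t-t_{j-1})$ over $[t_{j-1},t_j]$ is
$\partial F/\partial\xi^j_{k,l}$. Let $F_{\alpha_1\dots\alpha_i}$ be the chaos
coefficients of $F$. Since $H_k'=kH_{k-1}$,
$$
\E\|\partial F/\partial\xi_{k,l}^j\|_a^2=
\sum_{\alpha_1,\dots,\alpha_i}(\alpha_j)_k^l\,
\|F_{\alpha_1\dots\alpha_i}\|_a^2 .
$$
Sum over $j$, $l$, and $k>n$. Every coefficient removed by $\Pi^n$ is counted
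at least once, which proves the inequality for the Galerkin system. By Lemma
\ref{basic}(b),(c), we can let $K\to\infty$ on both sides.
\end{proof}

\begin{lemma}\label{hold}
Let $(G,\kappa)$ be as in {\bf A3}, and let $a\le q-\kappa$ be an integer.
Then
$$
\sup_t\E\|\Psi_G(t)\|_a^2+[\Psi_G]^2\le C\|u_0\|_{a+\kappa}^2 .
$$
\end{lemma}

\begin{proof}
The bound on the first term follows from Lemma \ref{basic}(c). For the second,
suppose first that $r=\bar r$. Fix $t$ and put
$z(\theta)=Gu(\theta)-S(\theta,t)Gu(t)$ for $\theta\ge t$, so that
$$
\Psi_G(t')-\Psi_G(t)=S(t^*,t')z(t'),\qquad t\le t'\le t^* .
$$
With $G_j=[G,\B_j]$ and $\tilde G=G_0+\frac12\sum_{j\ge1}[G_j,\B_j]$, we have
$[G,\A]=\tilde G+\sum_{j\ge1}\B_jG_j$. Hence $z(t)=0$ and
$$
dz=\Big(\A z+\tilde Gu+\sum_{j=1}^{\bar r}\B_jG_ju\Big)d\theta+
\sum_{j=1}^{\bar r}(\B_jz+G_ju)\,dW_j(\theta).
$$
By the It\^o formula, the derivative of $\E\|z\|_a^2$ is the expectation of
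\begin{multline*}
\Big(2(\A z,z)_a+\sum_j\|\B_jz\|_a^2\Big)
+2\sum_j\Big((\B_jG_ju,z)_a+(G_ju,\B_jz)_a\Big)\\
+2(\tilde Gu,z)_a+\sum_j\|G_ju\|_a^2 .
\end{multline*}
Apply \eqref{diss} to the first bracket and \eqref{skew} to the second. By
{\bf A3}, the whole expression is at most
$C(\|z\|_a^2+\|u\|_{a+\kappa}^2)$. The Gronwall inequality gives
$\E\|z(t')\|_a^2\le C(t'-t)\|u_0\|_{a+\kappa}^2$, and Lemma \ref{basic}(c)
gives the bound on $[\Psi_G]$.

If $r<\bar r$, add independent Wiener processes $W_{r+1},\dots,W_{\bar r}$,
and let $\hat\Psi_G$ correspond to equation \eqref{see} with all $\bar r$
noise terms. The argument above applies to $\hat\Psi_G$. Conditioning on
$W_1,\dots,W_r$ annihilates the added stochastic integrals and passes inside
the others. It therefore turns a smooth solution of the enlarged equation into
a smooth solution of \eqref{see}. By uniqueness on $[0,t]$ and on $[t,t^*]$,
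$$
\Psi_G(t)=\E\big[\hat\Psi_G(t)\,\big|\,W_1,\dots,W_r\big].
$$
Conditional expectation is a contraction, so $[\Psi_G]\le[\hat\Psi_G]$.
\end{proof}

\begin{lemma}\label{jack}
For both bases, $E_n(\psi;I)\le C[\psi]^2\D^2/n$. If $\psi$ is continuously
differentiable, then also
$$
E_n(\psi;I)\le C\D\beta_n\big(\sup\|\dot\psi\|^2+[\dot\psi]^2\big).
$$
\end{lemma}

\begin{proof}
Take $I=[0,\D]$. We use Jackson's theorem \cite[Chapter 7]{DL}: a function on
$I$ with modulus of continuity $\omega$ is within $C\omega(\D/n)$, uniformly,
of an algebraic polynomial of degree less than $n$. The same is true for
$2\D$-periodic functions and trigonometric polynomials. The polynomials are
given by linear integral operators, so the theorem extends to functions with
values in a Hilbert space by taking inner products with unit vectors. The
first bound follows; for the cosine basis, use the even extension of $\psi$.

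For the Legendre basis and $n\ge2$, approximate $\dot\psi$ within
$C[\dot\psi](\D/n)^{1/2}$ by a polynomial of degree at most $n-2$. Subtract a
primitive of this polynomial from $\psi$, and apply Jackson's theorem to the
resulting Lipschitz function. The uniform error is at most
$C[\dot\psi](\D/n)^{3/2}$, as required.

For the cosine basis, let $\tilde m_k(t)=(2/\D)^{1/2}\sin(\pi kt/\D)$.
Integration by parts gives
$\int\psi m_{k+1}\,dt=-\frac{\D}{\pi k}\int\dot\psi\,\tilde m_k\,dt$, so that
$$
E_n(\psi;I)\le\frac{\D^2}{\pi^2n^2}\sum_{k\ge n}
\Big\|\int_I\dot\psi\,\tilde m_k\,dt\Big\|^2 .
$$
Write $\dot\psi=\ell+g$, where $\ell$ is linear and $g(0)=g(\D)=0$. The $k$-th
sine coefficient of $\ell$ has norm at most $C\D^{1/2}\sup\|\dot\psi\|/k$, so
$\ell$ contributes at most $C\sup\|\dot\psi\|^2\D/n$ to the sum. The odd
periodic extension of $g$ has H\"older seminorm at most $C[\dot\psi]$, so, by
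Jackson's theorem, $g$ contributes at most $C[\dot\psi]^2\D^2/n$. Since
$\D\le T$, the second bound follows.
\end{proof}

We can now prove the theorem. For $s=1$ and integer $a\le q-1$, the three
lemmas bound the error by $CM(\D^2/n)\|u_0\|_{a+1}^2$, which is \eqref{n1}.

Let $s=2$, let $a\le q-2$ be an integer, and put $G=[\B_l,\A]$. Write
$$
\Psi_{\B_l}=\psi_1+\psi_2,\qquad\psi_2(t)=\int_0^t\Psi_G(\theta)\,d\theta .
$$
The process $y=\B_lu$ solves \eqref{inh} with $f=Gu$ and $g_k=[\B_l,\B_k]u$.
Let $\bar y$ solve \eqref{inh} with the same $f$, with $g_k=0$, and with
$\bar y(t)=y(t)$. By \eqref{duh},
$$
\psi_1(t')-\psi_1(t)=S(t^*,t')\big(y(t')-\bar y(t')\big),\qquad t'\ge t .
$$
Inequality \eqref{energy} for $y-\bar y$ then gives
$[\psi_1]^2\le C\eta^2\|u_0\|_{a+2}^2$. Apply the first bound of Lemma
\ref{jack} to $\psi_1$. Apply the second bound to $\psi_2$, whose derivative
is estimated in Lemma \ref{hold}. On every step,
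$$
E_n\big(\Psi_{\B_l};[t_{j-1},t_j]\big)\le
C\D\big(\eta^2\D/n+\beta_n\big)\|u_0\|_{a+2}^2,
$$
and \eqref{n2} follows from Lemma \ref{poin}.

Both estimates hold for $s=0$ by Lemma \ref{basic}(c). Let $\kappa=1$ for
\eqref{n1} and $\kappa=2$ for \eqref{n2}. The pairs $(a,s)$ with
$s\le\kappa$ and $a+s\le q$ form the convex hull of $(0,0)$, $(q,0)$,
$(0,\kappa)$, $(q-\kappa,\kappa)$, so interpolation covers all of them. For
$s>\kappa$, use $\|u_0\|_{a+\kappa}\le\|u_0\|_{a+s}$. \qed

\section{Proof of Theorem \ref{lower}}

Below, the constants can depend on the model, $T$, and $s$. Upper bounds on
$\|p_0\|_s$ follow from \eqref{norm} for integer $s$, and from the H\"older
inequality for the other $s$.

\medskip
{\it Part (1).} Let $p_0$ be a fixed smooth density supported in the unit
ball, translated to the distance $2\ld_K^{1/2}+1$ from the origin. Then
$\|p_0\|_s^2\le C\ld_K^s$. For $v$ in the range of $P_K$,
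$$
\big\|\,|x|v\big\|_0^2\le\|v\|_1^2\le\ld_K\|v\|_0^2,
$$
and hence $|(p_0,v)_0|\le\frac12\|p_0\|_0\|v\|_0$. The squared error at $t_0$
is therefore at least $\frac34\|p_0\|_0^2$, and $\Err_s\ge c\ld_K^{-s}$.

\medskip
{\it Part (2).} Write $x=(x_1,x')$ and take $p_0(x)=g(x_1)p_0'(x')$, with a
fixed density $p_0'$. Then $p(t,x)=g(x_1-Y_1(t))\,p'(t,x')$, where $p'$ is
independent of $Y_1$. By \eqref{ufd}, $\Et\|p'(T)\|_0^2>0$. (If $d=1$, then
$p'$ is a positive scalar.) The Fourier transform of the first factor at time
$T$ is $\hat g(\zeta)e^{-i\zeta Y_1(T)}$.

The exponential is a product of $M$ independent factors, one for each step.
The component of degree $k$ of each factor has squared norm $e^{-z}z^k/k!$,
where $z=\zeta^2\D$. Put $\omega_N(z)=\sum_{k>N}e^{-z}z^k/k!$. The output of
the algorithm has degree at most $N$ in $Y_1$ on every step. Hence
$$
\Et\|p(T)-p_N^{K,n}(T)\|_0^2\ge
c\int_\R|\hat g(\zeta)|^2\Big(1-\big(1-\omega_N(\zeta^2\D)\big)^M\Big)d\zeta .
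$$
The expression in the large brackets is at least
$\frac12\min(1,M\omega_N)$. If $z\le N+1$, then
$$
M\omega_N(z)\ge M\frac{(z/e)^{N+1}}{(N+1)!}=T(\zeta^2\tau_N/e)^{N+1}.
$$
If $z\ge N+1$, then $\omega_N(z)\ge\omega_N(N+1)$. These last numbers are
positive and tend to $1/2$ by the central limit theorem, so they are bounded
away from zero.

Now let $g(x_1)=\lambda g_0(\lambda x_1)$, where $g_0\in\bC_0^\infty(\R)$ is a
fixed density and $\lambda\ge1$. A fixed positive fraction of
$\|\hat g\|_0^2$ lies in $|\zeta|\ge\lambda$, and
$\|p_0\|_s^2\le C\lambda^{2s}\|g\|_0^2$. Consequently,
$$
\Err_s\ge c\lambda^{-2s}\min\big\{1,(\lambda^2\tau_N/e)^{N+1}\big\}.
$$
Note that $\tau_N\le\max(1,T)$. If $s\le N+1$, take
$\lambda^2=e\max(1,T)/\tau_N$. For the finitely many $N$ with $N+1<s$, take
$\lambda=1$.

\medskip
{\it Part (3).} We show that the kernel of the second chaos is singular on the
diagonal, and so cannot be close to a kernel of small rank. Let $\A=\cL^*$ and
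$\B_l=\cM_l^*$. Let $\Phi_tv=\Et S(t,0)v$ be the semigroup generated by $\A$
on the Schwartz space. Choose $k,l$ so that the operator
$$
G=[\B_k,\B_l]\quad(\kappa=1),\qquad G=[[\B_k,\A],\B_l]\quad(\kappa=2)
$$
is not zero. The densities span $\bC_0^\infty$, so $Gp_0\ne0$ for one of them.
Put $f=Gp_0/\|Gp_0\|_0$. By continuity, there is $T_0$ such that
\begin{equation}\label{theta}
\Theta(t):=(\Phi_{t^*-t}G\Phi_tp_0,f)_0\ge c>0,\qquad0\le t\le t^*\le T_0 .
\end{equation}
Fix $t^*\in[T_0/2,T_0]$. All bounds below are uniform in $t^*$.

Iterating the variation of constants formula for the Galerkin system and
letting $K\to\infty$, we find the second chaos component of $(p(t^*),f)_0$. It
is the sum, over all pairs of indices, of the integrals
$\int_{0<x<y<t^*}F_{lk}(x,y)\,dY_l(x)\,dY_k(y)$, where $x,y$ now denote times
and
$$
F_{lk}(x,y)=(\Phi_{t^*-y}\B_k\Phi_{y-x}\B_l\Phi_xp_0,f)_0 .
$$
Extend the kernels by $F_{lk}(x,y)=F_{kl}(y,x)$ for $x>y$, and let $F=F_{lk}$
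for the chosen pair.

We may assume that $\Xi$ is square integrable. The symmetric second chaos
kernel of $(\Xi,f)_0$ is a linear combination of the tensor products
$g_i\otimes g_j$. Its $(l,k)$ component $\tilde F$ therefore has rank at most
$L$. By the orthogonality of the chaos components,
\begin{equation}\label{HS}
\Et\|p(t^*)-\Xi\|_0^2\ge\frac12\int_0^{t^*}\!\!\int_0^{t^*}
|F-\tilde F|^2\,dx\,dy .
\end{equation}

The function $F$ is smooth up to the boundary on each side of the diagonal.
For $\kappa=1$, it jumps by $\Theta(x)$ as $y$ increases through $x$. For
$\kappa=2$, it is continuous. The limits of $\partial_yF$ as $y\downarrow x$
and $y\uparrow x$ are given by \eqref{theta} at $t=x$, with $G$ replaced by
$[\B_k,\A]\B_l$ and $\B_l[\B_k,\A]$, respectively. Thus $\partial_yF$ jumps by
$\Theta(x)$. In both cases, Taylor's formula gives
\begin{equation}\label{taylor}
F(x,y)=P_x(y)+\Theta(x)(y-x)^{\kappa-1}1_{\{y>x\}}+O(|y-x|^\kappa),
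\end{equation}
where $P_x$ is a polynomial of degree less than $\kappa$.

Let $w$ be the normalized Legendre polynomial of degree four on $[0,1]$. The
function $x\mapsto\int_x^1(y-x)^{\kappa-1}w(y)\,dy$ is not identically zero.
Write it as $c_0v(x)$, where $c_0>0$ and $\|v\|_{L_2(0,1)}=1$. Divide
$[0,t^*]$ into $L'$ intervals of length $\ep=t^*/L'$. Let $v_i,w_i$ be the
copies of $v,w$ on the $i$-th interval, rescaled to have unit norm in $L_2$.
Both families are orthonormal. Consider the matrix
$$
U_{ij}=\iint F(x,y)\,v_i(x)\,w_j(y)\,dx\,dy .
$$
Since $w$ is orthogonal to cubic polynomials, $|U_{ij}|\le C\ep^5$ for
$i\ne j$. The off-diagonal part of $U$ thus has operator norm at most
$C\ep^4$. By \eqref{taylor},
$$
U_{ii}=c_0\Theta(i\ep)\ep^\kappa+O(\ep^{\kappa+1}).
$$
Hence there is $L_0$ such that, for $L'\ge L_0$, all singular values of $U$
are at least $c\ep^\kappa$.

Take $L'=\max(2L,L_0)$. The matrix $\tilde U$ built from $\tilde F$ in the
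same way has a null space of dimension at least $L'-L$. Computing the
Hilbert--Schmidt norm on this null space and using the Bessel inequality, we
get
$$
\iint|F-\tilde F|^2\,dx\,dy\ge\sum_{i,j}|U_{ij}-\tilde U_{ij}|^2\ge
c(L'-L)\ep^{2\kappa}\ge cL^{1-2\kappa}.
$$
With \eqref{HS}, this proves \eqref{info}. If $\D\le T_0/2$, then some $t_i$
lies in $[T_0/2,T_0]$. The bound on $\Err_s$ follows with $L=rnM$.

\medskip
{\it Part (4).} For a model of type 2, $G=[\B_k,\A]\ne0$ for some $k$. Choose
$p_0$, $f$, and $T_0$ so that \eqref{theta} holds for this $G$, and let
$t^*=t_i\in[T_0/2,T_0]$. The first chaos kernel of $(p(t^*),f)_0$ with respect
to $Y_k$ is $F(t)=(\Phi_{t^*-t}\B_k\Phi_tp_0,f)_0$. It satisfies
$\dot F=\Theta\ge c$ and $|\ddot F|\le C$. For $j\le i$ and odd $\ell$, two
integrations by parts give
$$
\int_{t_{j-1}}^{t_j}F(t)\,m_{\ell+1}(t-t_{j-1})\,dt=
-\sqrt{\frac2\D}\Big(\frac{\D}{\pi\ell}\Big)^2
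\big(\Theta(t_{j-1})+\Theta(t_j)+O(\D)\big).
$$
This number is the coefficient of $\xi^j_{\ell+1,k}$ in $(p(t^*),f)_0$. For
small $\D$, its square is at least $c\D^3/\ell^4$. If $\ell\ge n$, the
corresponding coefficient of the approximation is zero. Summing over odd
$\ell\ge n$ and over the $i\ge T_0/(2\D)$ steps, we obtain
$\Err_s\ge c\D^2/n^3$. \qed

\end{document}
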